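# Periodic orbits on all Watanabe–Strogatz level sets of repulsively coupled active rotators

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ensemble of $N$ identical active rotators conserves $N-3$ cross-ratios. Ronge, Zaks and Pereira proved that, for large $N$, the level sets close to that of the splay state carry periodic orbits which form a normally attracting invariant manifold. We treat all level sets and all $N\ge3$. We determine the exact repulsion above which the units cannot come to rest. Above it, every level set carries a periodic orbit, apart from a discrete set of couplings that is empty for $N\le 4$ and for explicitly large $N$. For strong repulsion the orbit is unique and attracts its whole level set, so the invariant manifold is global. Near the threshold, uniqueness can fail. We also prove the conjectured generic hyperbolicity of the splay state for almost all parameters of the model, when the repulsion is strong or $N$ is large.

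## 1. Introduction

The active rotator model of Shinomoto and Kuramoto [2] describes a population of excitable units. For identical units with repulsive coupling $\kappa=-K<0$ it reads

$$\dot\phi_j=\omega-\sin\phi_j-\frac KN\sum_{k=1}^N\sin(\phi_k-\phi_j),\qquad j=1,\dots,N. \tag{1}$$

The units are excitable when $|\omega|<1$. The system is Watanabe–Strogatz (WS) integrable [3,4]: it preserves a vector $\lambda$ of $N-3$ cross-ratios, and so decomposes into flows on three-dimensional level sets $\mathcal L_\lambda$. Adding a term $\epsilon h(\phi_j)$ with Fourier modes of order at least two destroys this structure.

Zaks and Tomov [5] argued that (1) has a continuum of periodic orbits once $K$ exceeds $K_0:=\sqrt{1-\omega^2}$. Two-cluster states, splay states and their bifurcations were studied in [6,7]. For related oscillator arrays, splay states were constructed by topological methods in [8,9].

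The closest rigorous result is due to Ronge, Zaks and Pereira [1, theorems 4.12 and 6.2]. Let $0<|\omega|<1$, $K>K_0$, and let $N$ be large enough. They show that each $\mathcal L_\lambda$ with $\lambda$ near the splay value $\lambda^*$ contains a locally stable periodic orbit, and that these orbits form a normally attracting invariant manifold (NAIM). Their proof perturbs from $N=\infty$. It quantifies neither $N$ nor the neighbourhood of $\lambda^*$, and it gives no global information. They report numerical evidence that periodic orbits exist for all $\lambda$, and they conjecture that the splay state is hyperbolic for generic $h$.

We address these questions for the model (1). We do not consider the more general common fields allowed in [1].

Several of our tools have precedents. The logarithmic energy below goes back to [3], and its interpretation in hyperbolic geometry to [10,11]. The role of $(N-1,1)$-cluster states as boundary of the level sets appears in [12]. We also use average Lyapunov functions as in [13] and transversal contraction as in [14].

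## 2. Informal statements of main results

The reflection $\phi\mapsto-\phi$ allows us to assume $\omega>0$. Our first result (theorem 4.1) concerns existence.

**Theorem (informal).** *For $N\ge3$ and $0<\omega<1$ there is an explicit $K_N\in[K_0,\frac N{N-2})$ above which no solution with distinct phases comes to rest, and below which some do. For $K>K_N$ there is a splay state and, outside a discrete set of $K$, every level set contains a periodic orbit. If $N\ge2+\max\{\frac1\omega,\frac1{1-\omega}\}$, then $K_N=K_0$ and there are no exceptions.*

Some condition on $N$ is needed. For $K<\frac N{N-2}$ and small $\omega$ there are no periodic orbits at all (proposition 4.8).

One may hope that each of these orbits attracts its entire level set. Theorems 5.1 and 6.1 show that this is true for strong repulsion and false in general.

**Theorem (informal).** *For $N\ge3$, $0<\omega<1$ and $K\ge16/\omega$, every level set contains exactly one periodic orbit. These orbits form a NAIM that attracts every state with distinct phases. In contrast, for $1/\sqrt2\le\omega<1$, $K$ slightly above $K_0$ and large even $N$, some level set contains two periodic orbits.*

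The last result (theorem 7.1) concerns the conjecture of [1].

**Theorem (informal).** *For almost every $(\omega,K)$ with $K>K_0$ and all large $N$, the splay state is hyperbolic in the averaged dynamics for all $h$ outside finitely many hyperplanes. For almost every $(\omega,K)$ with $K\ge16/\omega$ this holds for every $N\ge4$.*

**Strategy.**

**Step 1:** We classify the recurrent dynamics on the common boundary of the level sets and deduce that each level set contains a bounded orbit. Its orbit space is a plane, and Brouwer's translation theorem gives a periodic orbit.

**Step 2:** For strong repulsion, one inequality for $2\times2$ matrices yields both a bound on the order parameter and a contracting norm, with constants independent of $N$ and $\lambda$.

**Step 3:** Near $K_0$ we construct, on the same level set, one orbit close to a two-cluster cycle and another close to synchrony.

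**Step 4:** We compute the eigenvalues of the averaged system in one limit and use analyticity in the parameters.

## 3. Preliminaries

### 3.1. Invariant manifolds and two classical theorems

As in [1], a compact invariant manifold $\mathcal M$ of a flow $\Phi^t$ is a *NAIM* of order $r$ if there is a continuous invariant splitting $T\mathcal M\oplus\mathcal N$, and there are constants $C$ and $a<rb\le0$, such that

$$\|\mathrm D\Phi^t|_{\mathcal N}\|\le Ce^{at}\quad(t\ge0),\qquad \|\mathrm D\Phi^t|_{T\mathcal M}\|\le Ce^{bt}\quad(t\le0).$$

**Theorem 3.1 (Brouwer, see [15]).** *An orientation preserving homeomorphism of the plane that has a bounded orbit has a fixed point.*

**Theorem 3.2 (Fenichel [16]).** *Consider a smooth system $\dot x=f(x,y,\epsilon)$, $\dot y=\epsilon g(x,y,\epsilon)$ with $x\in\mathbb R$. Suppose that $f=0$ and $\partial_xf<0$ at $(x_0(y),y,0)$. If $y'=g(x_0(y),y,0)$ has a hyperbolic periodic orbit, then the full system has a hyperbolic periodic orbit close to it for all small $\epsilon>0$.*

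### 3.2. Watanabe–Strogatz integrability

We write $\langle x\rangle=\frac1N\sum_jx_j$, and $a\cdot b=\operatorname{Re}(a\bar b)$ for $a,b\in\mathbb C\cong\mathbb R^2$. Put

$$z_j=e^{i\phi_j},\qquad Z=\langle z\rangle,\qquad H=1-KZ,\qquad s=1-\tfrac2N .$$

Let $A$ be the symmetric map $A\xi=\langle((iz)\cdot\xi)\,iz\rangle=\frac12(\xi-\langle z^2\rangle\bar\xi)$, which has trace one. Equation (1) gives

$$\dot\phi_j=\omega+(iz_j)\cdot H,\qquad \langle\dot\phi\rangle=\omega-\operatorname{Im}Z,\qquad \dot Z=i\omega Z+AH. \tag{2}$$

We recall the following facts from [1,4]. Let $\mathbb T^N_{\rm ord}$ be the set of states with $\phi_1<\dots<\phi_N<\phi_1+2\pi$. The cross-ratios define an analytic submersion $\Lambda$ of $\mathbb T^N_{\rm ord}$ onto an open convex set $V\subset\mathbb R^{N-3}$, which is a point if $N=3$. Its level sets $\mathcal L_\lambda$ are the orbits of the Möbius group of the unit disc $\mathbb D$. The equidistant configuration lies in $\mathcal L_{\lambda^*}$.

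For a base point $(\beta_1,\dots,\beta_N)$ in $\mathcal L_\lambda$, the formula

$$z_j=G_{\alpha,\psi}(\beta_j)=\frac{\alpha+e^{i\psi}\beta_j}{1+\bar\alpha e^{i\psi}\beta_j}$$

identifies $\mathcal L_\lambda$ with $\mathbb D\times\mathbb S^1$. With $m_l=\langle\beta^l\rangle$, the flow becomes

$$\dot\alpha=i\omega\alpha+\tfrac12(H-\bar H\alpha^2),\qquad \dot\psi=\omega+\operatorname{Im}(H\bar\alpha), \tag{3}$$

$$Z=\alpha+(1-|\alpha|^2)\sum_{l\ge1}(-\bar\alpha)^{l-1}e^{il\psi}m_l. \tag{4}$$

The right side of the first equation in (2) has at most two zeros as a function of $\phi_j$. Hence $\mathcal L_\lambda$ contains no equilibrium.

Let $\mathcal B\subset\mathbb T^N$ be the set where at least $N-1$ phases coincide. It consists of the synchronous circle and $N$ open cylinders $\mathcal B_j$, on which unit $j$ is the solitary one. On $\mathcal B$ we have $|Z|\ge s$. For every $\lambda$,

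$$\overline{\mathcal L_\lambda}=\mathcal L_\lambda\cup\mathcal B. \tag{5}$$

Indeed, a divergent sequence of Möbius maps has a subsequence that collapses all but one point of the circle to a single point. Conversely, iterating a hyperbolic map with repelling fixed point $\beta_j$ leads to $\mathcal B_j$, on which the group acts transitively.

### 3.3. Two scalar functions

On the covering space $\mathbb R^N$ the flow is a gradient flow:

$$U:=\frac{|H|^2}{2K}-\omega\langle\phi\rangle,\qquad \dot\phi_j=-N\partial_jU,\qquad \dot U=-\langle\dot\phi^2\rangle. \tag{6}$$

Since $\dot z_j=i\omega z_j+\frac12(H-\bar Hz_j^2)$, we also have

$$\tfrac{d}{dt}\log|z_j-z_k|=-\tfrac12(z_j+z_k)\cdot H. \tag{7}$$

Therefore

$$E:=-\frac2{N(N-1)}\sum_{j<k}\log|z_j-z_k|\quad\text{satisfies}\quad \dot E=Q:=H\cdot Z=\operatorname{Re}Z-K|Z|^2. \tag{8}$$

The function $E$ is bounded below, and its sublevel sets in $\mathcal L_\lambda$ are compact. The function $Q$ is continuous on all of $\mathbb T^N$.

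## 4. Periodic orbits on all level sets

In this section $N\ge3$ and $0<\omega<1$. Define

$$P(c,K)=c^2+2sKc+K^2\,\frac{s^2c^2+\omega^2}{c^2+\omega^2}-K_0^2,$$

$$K_N=\max\{K\ge0:\ P(c,K)\le0\text{ for some }c\ge0\}.$$

For $c\ge0$, the function $P$ increases strictly with $K\geq 0$. From $P(0,K)=K^2-K_0^2$ and $P\ge s^2K^2-K_0^2$ we get $K_0\le K_N<1/s$. Moreover,

$$P(c,K_0)\ge K_0c\,\Big(2s-\frac{K_0(1-s^2)}{2\omega}\Big),$$

so that

$$K_N=K_0\qquad\text{whenever}\qquad \omega N(N-2)\ge(N-1)K_0. \tag{9}$$

A *splay state* is a $T$-periodic solution with $\phi_{j+1}(t)=\phi_j(t+T/N)$.

**Theorem 4.1.**

1. *If $K>K_N$, then $\langle\phi\rangle\to\infty$ along every solution in $\mathbb T^N_{\rm ord}$. If $0<K<K_N$, some solution in $\mathbb T^N_{\rm ord}$ converges to an equilibrium.*
2. *There is a set $\mathcal E$ of couplings with $N(1-\omega)\le K<\frac N{N-2}$, with no accumulation point in $(K_N,\infty)$, such that for all $K>K_N$ outside $\mathcal E$ every level set contains a periodic orbit.*
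3. *For every $K>K_N$, the level set $\mathcal L_{\lambda^*}$ contains a splay state. If $N\le4$, every level set contains a periodic orbit for every $K>K_N$.*

By (9), this has the following immediate consequence.

**Corollary 4.2.** *Every level set contains a periodic orbit in each of these cases:*

- *$K>K_0$ and $N\ge2+\max\{\frac1\omega,\frac1{1-\omega}\}$;*
- *$K>K_0$, $N=4$ and $8\omega\ge3K_0$;*
- *$K\ge\frac N{N-2}$ and $N\ge3$.*

The second case includes the example $\omega=0.8$, $K=0.7$ computed in [1].

### 4.1. Dynamics on the boundary

**Lemma 4.3.** *If $K>K_N$, then $Q<0$ at every equilibrium in $\mathcal B$. If $0<K<K_N$, some solution in $\mathbb T^N_{\rm ord}$ converges to an equilibrium in $\mathcal B$.*

*Proof.* At a synchronous equilibrium, $Q=\pm K_0-K$, which is negative for $K>K_N$.

At an equilibrium in $\mathcal B_N$, equation (2) gives $H\bar z_1=c-i\omega$ and $H\bar z_N=-c-i\omega$ for some real $c\ne0$. Then $H\bar Z=sc-i\omega$, so $Q=sc$. The relation $|H+KZ|=1$ becomes $P(c,K)=0$. For $K>K_N$ this forces $c<0$. The other cylinders are the same up to relabelling.

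If $K<K_N$, then $P(\cdot,K)$ has a root $c>0$. Define $H,z_1,z_N$ by the relations above, and rotate them so that $H+KZ=1$. This gives an equilibrium in $\mathcal B_N$. Its linearization acts as $-c$ on $\{v:v_N=0,\ \langle v\rangle=0\}$. Its stable manifold therefore contains states with distinct phases, and we relabel the units. ∎

Two clusters with weights $p,q>0$, $p+q=1$, and $\delta=\phi_b-\phi_a\in(0,2\pi)$ obey

$$\dot\phi_a=\omega-\sin\phi_a-Kq\sin\delta,\qquad \dot\phi_b=\omega-\sin\phi_b+Kp\sin\delta. \tag{10}$$

**Lemma 4.4.** *System (10) has at most one periodic orbit $\Gamma$. It winds once around the cylinder and has Floquet exponent $-K$. Every ergodic invariant probability measure is carried by $\Gamma$ or by an equilibrium.*

*For $q=1/N$, let $\Gamma_j\subset\mathcal B_j$ be the corresponding cycles of (1), and let $\chi$ be the time average of $Q$ on them. Their remaining $N-2$ Floquet exponents equal $-\chi/s$. The cycles do not exist if $K<N(1-\omega)$, and $\chi<0$ if $K\ge1/s$.*

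*Proof.* The divergence of (10) is $-\cos\phi_a-\cos\phi_b+K\cos\delta$, while

$$\tfrac d{dt}\log\sin^2\tfrac\delta2=-\cos\phi_a-\cos\phi_b+K(1+\cos\delta).$$

So the divergence with respect to the area form $d\phi_a\,d\phi_b/\sin^2\frac\delta2$ is the constant $-K$. This gives the Floquet exponent. It also shows that no cycle bounds a disc and no two cycles bound an annulus. Recurrent points of a flow on a cylinder are stationary or periodic, which classifies the ergodic measures.

A perturbation with zero sum inside the large cluster obeys $\dot v=-(z_a\cdot H)v$. By (7), the time averages of $z_a\cdot H$ and $z_b\cdot H$ over $\Gamma$ are opposite. Since $Q=p\,z_a\cdot H+q\,z_b\cdot H$, the first of these averages is $\chi/s$.

If $K<N(1-\omega)$, then $\dot\phi_a<0$ at $\phi_a=\pi/2$. This excludes $\Gamma$, which must rotate forwards by (6).

If $K\ge1/s$, then $Q\le|Z|(1-K|Z|)\le0$ on $\mathcal B$. Equality requires $Z=1/K$, and there $\dot Z=i\omega Z\ne0$. Hence $\chi<0$. ∎

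On the synchronous circle, the only recurrent points are equilibria, because $\omega<1$.

### 4.2. Existence

We first prove **statement 1** of theorem 4.1. Its second half is in lemma 4.3. For the first half, suppose $\langle\phi\rangle\not\to\infty$. Then the decreasing function $U$ is bounded, and the $\omega$-limit set consists of equilibria. These lie in $\mathcal B$, where $Q<0$ by lemma 4.3. Thus $E\to-\infty$, which is impossible.

**Lemma 4.5.** *Let $K>K_N$, and suppose that the cycles $\Gamma_j$ do not exist or that $\chi\ne0$. Then every level set contains a relatively compact forward orbit.*

*Proof.* We first choose a forward orbit in $\mathcal L_\lambda$ whose closure $\mathcal K$ has the following property: $\int Q\,d\nu<0$ for every invariant probability measure $\nu$ on $\mathcal K\cap\mathcal B$.

If the cycles do not exist, or if $\chi<0$, any orbit will do by lemmas 4.3 and 4.4. If $\chi>0$, the $N$ cycles are asymptotically stable in $\mathbb T^N$. Their basins are open and disjoint, and each meets $\mathcal L_\lambda$ by (5). Since $\mathcal L_\lambda$ is connected, some point of it lies in none of the basins. The closure of its orbit avoids all the $\Gamma_j$, so it has the required property.

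Suppose that $E$ is unbounded on the chosen orbit. For large $n$ there is then a time interval on which $E\ge n$ and over which $E$ rises from $n$ to $2n$. The lengths of these intervals tend to infinity, since $Q$ is bounded. The time averages over them accumulate at an invariant measure on $\mathcal K\cap\mathcal B$. By (8) this measure has $\int Q\,d\nu\ge0$, a contradiction. ∎

Let $\tilde{\mathcal L}_\lambda\cong\mathbb D\times\mathbb R$ be the universal cover of $\mathcal L_\lambda$, realized in $\mathbb R^N$. The map

$$\sigma(\phi)=(\phi_2,\dots,\phi_N,\phi_1+2\pi)$$

commutes with the flow, and $\sigma^N$ generates the deck transformations.

**Lemma 4.6.** *Let $K>K_N$, and let $k$ be a divisor of $N$ such that $\sigma^k$ preserves $\tilde{\mathcal L}_\lambda$. If $\mathcal L_\lambda$ contains a relatively compact forward orbit, then it contains a solution with $\phi(t+\tau)=\sigma^k\phi(t)$ for some $\tau>0$.*

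*Proof.* Let $S$ be the space of orbits in $\tilde{\mathcal L}_\lambda$. The surfaces $\{U=c\}$ are transversal to the flow. Each orbit meets such a surface at most once, and by statement 1 it meets all those with sufficiently negative $c$.

Hence $S$ is the increasing union of open copies of the surfaces $\{U=-n\}$. It is a Hausdorff, second countable surface, and $\tilde{\mathcal L}_\lambda\to S$ is a fibre bundle with fibre $\mathbb R$. So $S$ is contractible, and therefore a plane.

On $\mathcal L_\lambda$, the map $\sigma^k$ commutes with the Möbius action. It is thus a right translation of a connected group and preserves orientation. The homeomorphism it induces on $S$ preserves orientation too.

Let $\mathcal A\subset\tilde{\mathcal L}_\lambda$ be the preimage of the $\omega$-limit set of the given orbit. On $\mathcal A$, the derivative $\dot U$ is bounded away from zero. So every orbit in $\mathcal A$ meets the compact set $\mathcal A\cap\{U=0\}$. The image of $\mathcal A$ in $S$ is therefore compact, and it is $\sigma^N$-invariant. Thus $\sigma^k$ has a bounded orbit in $S$, and by theorem 3.1 a fixed point. Finally $\tau>0$, because $U\circ\sigma=U-2\pi\omega/N$. ∎

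**Lemma 4.7.** *Let $K^{(n)}\to K>K_N$. For each $n$, take a periodic solution in $\overline{\mathcal L_\lambda}$ at coupling $K^{(n)}$ that makes one turn and has nonnegative time average of $Q$. Then a subsequence converges to a periodic solution at coupling $K$ that makes one turn.*

*Proof.* It suffices to bound the periods $T_n$ from above. By (6), the time average of $\langle\dot\phi^2\rangle$ equals $2\pi\omega/T_n$. If $T_n\to\infty$ along a subsequence, the orbital measures accumulate at a measure carried by equilibria in $\mathcal B$ and satisfying $\int Q\,d\nu\ge0$. This contradicts lemma 4.3. ∎

*Proof of statement 2.* Let $\mathcal E$ be the set of $K>K_N$ for which the cycles $\Gamma_j$ exist and $\chi=0$. Outside $\mathcal E$, lemmas 4.5 and 4.6 with $k=N$ give a periodic orbit. Lemma 4.4 places $\mathcal E$ in the stated interval.

The cycle $\Gamma$ is unique and hyperbolic within its cylinder. So it exists on an open set $\mathcal O\subset(K_N,\infty)$ of couplings, on which $\chi$ is analytic. By lemma 4.7, $\mathcal E$ is closed in $(K_N,\infty)$; the limiting solution is not synchronous, because it rotates.

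If $\mathcal E$ had an accumulation point in $(K_N,\infty)$, then $\chi$ would vanish on a whole component of $\mathcal O$. That component would be both open and closed, hence equal to $(K_N,\infty)$. This contradicts $\chi<0$ for $K\ge1/s$. ∎

*Proof of statement 3.* The map $\sigma$ preserves $\tilde{\mathcal L}_{\lambda^*}$, which is the only level set when $N=3$. For $N=4$ it sends $\lambda$ to $1-\lambda$ [1], so $\sigma^2$ preserves every level set. Take $k=1$ or $k=2$ accordingly. In both cases $k\le N-2$.

For $K\notin\mathcal E$, lemmas 4.5 and 4.6 give a solution with $\phi(t+\tau)=\sigma^k\phi(t)$. For $k=1$ this is a splay state.

For $K\in\mathcal E$, approximate $K$ from outside $\mathcal E$. The average of $Q$ vanishes on periodic orbits in $\mathcal L_\lambda$ by (8), so lemma 4.7 gives a limit in $\overline{\mathcal L_\lambda}$ with the same symmetry. If this limit lay in $\mathcal B$, then $N-2$ cyclically consecutive gaps between phases would vanish identically. By the symmetry all gaps would vanish, although their sum is $2\pi$. ∎

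### 4.3. The bound $N/(N-2)$ is optimal

**Proposition 4.8.** *Let $N\ge3$ and $0<K<\frac N{N-2}$. For all sufficiently small $\omega>0$, system (1) has no nonconstant periodic solution.*

*Proof.* Suppose that such solutions exist for a sequence $\omega_n\downarrow0$. Phases cannot overtake each other, so over one period they all advance by the same amount $2\pi k_n$. By (6), $k_n\ge1$ and $U$ drops by $2\pi k_n\omega_n$. Hence there is an arc of the orbit on which $\phi_1$ advances by $2\pi$ and $U$ drops by at most $2\pi\omega_n$.

A Hausdorff limit of these arcs in $\mathbb T^N$ is connected, and $\phi_1$ takes every value on it. It consists of critical points of $|H|^2$, because passing through a neighbourhood of a regular point would lower $U$ by a fixed amount.

At a critical point with $H\ne0$, all $z_j$ equal $\pm H/|H|$, and $H+KZ=1$ forces $H$ to be real. There are only finitely many such points, so the limit lies in $\{H=0\}$. At a point of it with $\phi_1=\pi$ we obtain $1/K=\operatorname{Re}Z\le1-2/N$, a contradiction. ∎

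Since $K_0<1<\frac N{N-2}$, for no $N$ is the condition $K>K_0$ sufficient for all $\omega\in(0,1)$.

## 5. A global NAIM for strong repulsion

Here we also admit $\omega\ge1$, which will be useful in section 7. Put $R=2.1/K$.

**Theorem 5.1.** *Let $N\ge3$, $\omega>0$ and $K\ge16\max\{1,1/\omega\}$. Then:*

1. *Every level set contains exactly one periodic orbit $\mathcal C_\lambda$. It is exponentially stable in $\mathcal L_\lambda$ and attracts every point of $\mathcal L_\lambda$. Its period lies between $2\pi/(\omega+R)$ and $2\pi/(\omega-R)$.*
2. *The union $\mathcal M=\bigcup_{\lambda\in V}\mathcal C_\lambda$ is an analytic manifold diffeomorphic to $\mathbb S^1\times V$. Its part over any compact smooth domain in $V$ is a NAIM of every order.*
3. *The orbit $\mathcal C_{\lambda^*}$ is a splay state.*

Near two-cluster states, the smaller eigenvalue of $A$ is arbitrarily close to zero. The following inequality replaces a lower bound on it.

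**Lemma 5.2.** *Let $S$ be a symmetric positive definite $2\times2$ matrix with $\operatorname{tr}S\le1$. If $y=S\xi\ne0$, then*

$$\frac{\xi\cdot y}{|\xi||y|}+\frac{y\cdot Sy}{|y|^2}\ge\operatorname{tr}S .$$

*Proof.* By the Cayley–Hamilton theorem, $y\cdot Sy=(\operatorname{tr}S)|y|^2-(\det S)\,\xi\cdot y$. Also $\xi\cdot y>0$, and $(\det S)|\xi|\le|y|$ because the larger eigenvalue is at most one. ∎

### 5.1. A bound on the order parameter

**Lemma 5.3.** *Let $K\ge16$. For every compact subset of $\mathcal L_\lambda$ there is a time after which all solutions starting in it satisfy $|Z|\le R$.*

*Proof.* Give $\mathbb D$ the hyperbolic metric of curvature $-1$. Following [10,11], put

$$w=G_{\alpha,\psi}^{-1}(0),\qquad b_j(w)=\log\frac{|\beta_j-w|^2}{1-|w|^2},\qquad B=\langle b\rangle .$$

Identify the tangent plane at $w$ isometrically with $\mathbb C$ by means of $2G_{\alpha,\psi}'(w)$. The Busemann function $b_j$ has gradient $-z_j$, and its Hessian is the projection onto $iz_j$. Differentiating $G_{\alpha,\psi}(w)=0$ gives $\dot w=-H$. Thus

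$$\nabla B=-Z,\qquad \nabla^2B=A>0,\qquad \dot w=u-K\nabla B\quad\text{with }|u|=1. \tag{11}$$

Since $|G_{\alpha,\psi}'(\beta_j)|=e^{-b_j(w)}$, the functions $B$ and $E$ differ by a constant. In particular $B$ attains its minimum.

Let $\eta=1.01/K$, and let $\ell$ be the distance from $w$ to the nonempty closed set $\{|\nabla B|\le\eta\}$. Suppose that

$$\ell\ge\ell_0:=-\tfrac12\log(1-2\eta).$$

Let $w'$ be a nearest point of that set, and let $\xi=\nabla B(w')$, so that $|\xi|=\eta$. The geodesic from $w'$ to $w$ starts in the outer normal direction $n=A\xi/|A\xi|$, with $A$ evaluated at $w'$.

Along this geodesic $b_j''=1-b_j'^2$. Writing $c_j=b_j'(0)$, we get

$$b_j'(\ell)-c_j=\frac{(1-c_j^2)\tanh\ell}{1+c_j\tanh\ell}\ge(1-c_j^2)\,\frac{1-e^{-2\ell}}2\ge\eta\,(1-c_j^2).$$

Now $\langle c\rangle=\xi\cdot n$ and $\langle1-c^2\rangle=n\cdot An$. So lemma 5.2 yields $B'(\ell)\ge\eta$. By (11), the upper right time derivative of $\ell$ is at most $1-K\eta=-0.01$.

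Hence $\ell\le\ell_0$ from some time on, uniformly on compact sets. Since $\|\nabla^2B\|\le1$ and $\ell_0\le1.07\eta$, it follows that $|Z|\le\eta+\ell_0\le R$. ∎

### 5.2. Transversal contraction

Assume the hypotheses of theorem 5.1. Consider a solution with $|Z|\le R$, so that $\langle\dot\phi\rangle\ge\omega-R>0$. Take a solution of the variational equation tangent to $\mathcal L_\lambda$. Subtract from it the multiple of $\dot\phi$ that makes its mean zero, and call the result $v(t)$.

Tangent vectors to $\mathcal L_\lambda$ have the form $v_j=a+(iz_j)\cdot\xi$ with $a\in\mathbb R$ and $\xi\in\mathbb C$. The condition $\langle v\rangle=0$ means $a=-(iZ)\cdot\xi$. The corresponding variation of $Z$ is

$$y:=\langle izv\rangle=\Sigma\xi,\qquad \Sigma:=A-iZ\otimes iZ .$$

Here $\Sigma$ is the covariance matrix of the points $iz_j$. It is positive definite, $\Sigma\le A$, and $\operatorname{tr}\Sigma=1-|Z|^2$. Define the norm

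$$\|v\|_*=\sqrt{|\xi|^2-a^2}+|y| .$$

**Lemma 5.4.** $\frac d{dt}\|v\|_*\le-|y|$.

*Proof.* **Step 1: the equations.** We have

$$\dot v_j=-(z_j\cdot H)v_j-K(iz_j)\cdot y+\gamma\dot\phi_j,\qquad \gamma=\frac{\operatorname{Im}y}{\omega-\operatorname{Im}Z},$$

where $\gamma$ is determined by $\langle\dot v\rangle=0$. Comparing coefficients, and linearizing the last equation of (2), gives

$$\begin{aligned}
\dot\xi&=i\omega\xi-iaH-Ky+\gamma H,\qquad \dot a=(i\xi)\cdot H+\gamma\omega,\\
\dot y&=i\omega y-KAy-i\bar H\langle z^2v\rangle+\gamma\dot Z .
\end{aligned}$$

In particular,

$$\tfrac12\tfrac d{dt}(|\xi|^2-a^2)=-K\,\xi\cdot y+\gamma\,\xi\cdot(H+i\omega Z).$$

**Step 2: the second moment.** We claim that $|\langle z^2v\rangle|\le2(1+R)|y|$. After scaling and rotating, we may assume $|\xi|=1$ and $v_j=\cos\phi_j+a$, with $|a|\le R$. Then $z_j^2+2az_j+1=2z_jv_j$. Multiplying by $v_j$ and averaging gives

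$$\langle z^2v\rangle=2\langle zv^2\rangle-2a\langle zv\rangle .$$

The claim follows from $\langle v^2\rangle=\xi\cdot y\le|y|$ and $|\langle zv\rangle|=|y|$.

**Step 3: the estimate.** We have $|H|\le3.1$, and both $|\dot Z|$ and $|H+i\omega Z|$ are at most $3.1+\omega R$. Also

$$\sqrt{1-R^2}\,|\xi|\le\sqrt{|\xi|^2-a^2}\le|\xi| .$$

Applying lemma 5.2 to $\Sigma$, we obtain

$$\frac d{dt}\|v\|_*\le-|y|\left[K(1-R^2)-6.2(1+R)-\frac{3.1+\omega R}{\omega-R}\Big(1+\frac1{\sqrt{1-R^2}}\Big)\right].$$

Let $\omega_1=\min\{1,\omega\}$, so that $R\le0.132\,\omega_1$. The first term in the bracket is at least $15.7/\omega_1$. The two subtracted terms are at most $7.1$ and $7.5/\omega_1$. So the bracket exceeds one. ∎

### 5.3. Proof of theorem 5.1

The set $\mathcal L_\lambda\cap\{|Z|\le R\}$ is compact by (5), since $R<\frac13\le s$. On it $|y|\ge c\|v\|_*$ for some $c=c(\lambda)>0$. So $v$ decays exponentially by lemma 5.4.

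Take a smooth compact path in $\tilde{\mathcal L}_\lambda$. By lemma 5.3, from some time on its entire image under the flow satisfies $|Z|\le R$. For large $\tau$, its orbits then cross the surface $\{\langle\phi\rangle=\tau\}$ in a smooth path. The tangent vectors of that path are the vectors $v$ above, so its length decays exponentially in $\tau$.

Apply this to a path from a point to its image under $\sigma^N$. The successive crossings of one orbit with $\langle\phi\rangle\in2\pi\mathbb Z$ then form a Cauchy sequence in $\mathcal L_\lambda$. Its limit lies on a periodic orbit $\mathcal C_\lambda$ making one turn.

Next apply it to a path from $\mathcal C_\lambda$ to an arbitrary point. This gives global attraction, and hence uniqueness. Lemma 5.4 along $\mathcal C_\lambda$ gives exponential stability, and (2) gives the bounds on the period.

By the implicit function theorem, the point of $\mathcal C_\lambda$ with $\langle\phi\rangle=0$ and the period $T(\lambda)$ are analytic in $\lambda$. This gives coordinates on $\mathcal M$ in which the flow is

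$$(\vartheta,\lambda)\mapsto(\vartheta+2\pi t/T(\lambda),\lambda).$$

So tangent vectors of $\mathcal M$ grow at most linearly. The two-dimensional stable Floquet spaces in the level sets form a continuous invariant complement. It contracts at a uniform exponential rate over compact subsets of $V$. This proves statement 2.

Finally, by uniqueness $\sigma$ maps the lift of $\mathcal C_{\lambda^*}$ to itself. It therefore acts on it as a time shift, which proves statement 3. ∎

## 6. Coexisting orbits near the threshold

Theorem 5.1 does not extend to all $K>K_0$, even for large $N$.

**Theorem 6.1.** *Let $1/\sqrt2\le\omega<1$. There is $\epsilon_0>0$ with the following properties.*

1. *If $|K-K_0|<\epsilon_0$ and $N\ge4$ is even, some level set contains a periodic orbit. In particular, periodic orbits occur below $K_0$.*
2. *If $K_0<K<K_0+\epsilon_0$ and $N$ is even and sufficiently large, some level set contains at least two periodic orbits.*

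*Proof.* Equations (3) and (4) make sense for the moments $m_l$ of any probability measure $\mu$ on the circle. Weak convergence of measures gives $C^1$ convergence of the vector fields on compact subsets of $\mathbb D\times\mathbb S^1$. We use only measures invariant under $\beta\mapsto-\beta$. For these, the system commutes with $\iota:\psi\mapsto\psi+\pi$.

**Step 1: a two-cluster cycle at $K=K_0$.** In (10) with $p=q=\frac12$, put $\theta=\frac12(\phi_a+\phi_b)$, $\rho=\cos\frac\delta2$ and $L=-\frac12\log(1-\rho^2)$. Then

$$\dot\theta=\omega-\rho\sin\theta,\qquad \dot L=\rho\cos\theta-K_0\rho^2 .$$

Since $K_0^2+\omega^2=1$ and $K_0\le\omega$,

$$K_0\dot L-\omega\dot\theta\le|\rho|-K_0^2\rho^2-\omega^2=(1-|\rho|)(K_0^2|\rho|-\omega^2)<0 .$$

So there are no equilibria, and $L$ can grow by at most $\omega/K_0$ times the increase of $\theta$.

If $\theta$ is bounded above on a forward orbit, then so is $L$. Otherwise, at the first passage through $\theta=\frac\pi2+n\pi$ we have $(-1)^n\rho\le\omega$. Between two consecutive passages there is thus a time with $|\rho|\le\omega$. As $\theta$ cannot cross a multiple of $\pi$ backwards, $L$ is again bounded.

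The Poincaré–Bendixson theorem now gives a cycle $\Gamma$, of period $T$ say. By lemma 4.4 it is unique, so exchanging the two clusters acts on it as the time shift by $T/2$.

**Step 2: the first orbit.** Let $\mu_1=\frac12(\delta_1+\delta_{-1})$ and $K=K_0$. The map $G\mapsto(G(1),G(-1))$ projects the flow (3) to that of step 1. Its fibres are the sets $\{G\circ g_x:x\in\mathbb R\}$, where the $g_x$ are the hyperbolic translations fixing $\pm1$.

The flow commutes with these translations, while $\iota$ exchanges the clusters and reverses $x$. Hence $\iota\circ\Phi^{T/2}$ maps each fibre over $\Gamma$ to itself by a reflection $x\mapsto c-x$, and has a fixed point in it.

We obtain a periodic orbit of the system with $\psi$ taken modulo $\pi$. Its nontrivial multipliers are $-1$ and a number of modulus $e^{-KT/2}$. Neither equals one. So the orbit persists, inside a fixed compact set $\mathcal K$, for all $K$ near $K_0$ and all symmetric $\mu$ near $\mu_1$. For every even $N\ge4$, these measures include empirical measures of $N$ distinct points. This proves statement 1.

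**Step 3: the second orbit.** For $0<a<1$, let $\mu_a$ have density

$$\frac1{2\pi}\frac{1-a^2}{|1-a\beta^2|^2}.$$

Its odd moments vanish and $m_{2l}=a^l$. As $a\to1$, it converges to $\mu_1$. Fix $a$ so close to one that step 2 applies, and put

$$K=K_0+\epsilon,\qquad 1-|\alpha|^2=\epsilon r,\qquad \arg\alpha=\arcsin\omega+\epsilon x,\qquad \vartheta=\psi-\arg\alpha .$$

Summing (4) gives $Z=\alpha(1-\epsilon rJ+O(\epsilon^2))$, where $J=ae^{2i\vartheta}/(1-ae^{2i\vartheta})$. Hence

$$H\bar\alpha=-i\omega+\epsilon\big[-1-(\omega+iK_0)x+\tfrac12(K_0+i\omega)r+K_0rJ\big]+O(\epsilon^2).$$

Equation (3) implies

$$\tfrac d{dt}\log(1-|\alpha|^2)=-\operatorname{Re}(H\bar\alpha),\qquad \tfrac d{dt}\arg\alpha=\omega+\frac{1+|\alpha|^2}{2|\alpha|^2}\operatorname{Im}(H\bar\alpha).$$

We thus arrive at the smooth slow-fast system

$$\begin{aligned}
\dot x&=K_0(r\operatorname{Im}J-x)+O(\epsilon),\\
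\dot r&=\epsilon r\big(1+\omega x-K_0r(\tfrac12+\operatorname{Re}J)+O(\epsilon)\big),\\
\dot\vartheta&=\epsilon r\big(\tfrac\omega2+O(\epsilon)\big).
\end{aligned}$$

On the attracting graph $x=r\operatorname{Im}J$, the reduced equation is linear:

$$\frac\omega2\frac{dr}{d\vartheta}=1-c(\vartheta)r,\qquad c=\tfrac12K_0+K_0\operatorname{Re}J-\omega\operatorname{Im}J .$$

The mean of $c$ is $K_0/2>0$, so this equation has a positive, exponentially stable periodic solution. By theorem 3.2, for small $\epsilon>0$ there is a hyperbolic periodic orbit with $1-|\alpha|=O(\epsilon)$. It lies outside $\mathcal K$.

**Step 4: finite $N$.** Fix such an $\epsilon$. Approximate $\mu_a$ by the symmetric empirical measures of its $N$-quantiles, with $N$ even. For large $N$ both orbits persist and remain distinct. They lie in the level set of the quantile configuration. ∎

## 7. Introducing perturbations

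Let $N\ge4$, and add $\epsilon h(\phi_j)$ to (1), where $h$ is smooth and has no Fourier modes of order below two. Given a family $\mathcal C_\lambda$ of exponentially stable orbits near $\lambda^*$, the averaged vector field of [1] is

$$F_h(\lambda)=\frac1{T(\lambda)}\int_0^{T(\lambda)}\sum_j\partial_j\Lambda(\phi(t))\,h(\phi_j(t))\,dt,\qquad \phi(t)\in\mathcal C_\lambda .$$

It is shown in [1, theorem 5.1 and section S.1] that $F_h(\lambda^*)=0$, and that a hyperbolic zero of $F_h$ yields a hyperbolic periodic orbit for small $\epsilon\ne0$.

Call the parameters *regular* if $\lambda^*$ is a hyperbolic zero for all $h$ outside finitely many closed hyperplanes. Let

$$\mathcal P=\{(\omega,K):\ \omega>0,\ K>16\max\{1,1/\omega\}\}.$$

**Theorem 7.1.**

1. *For every $N\ge4$, all parameters in $\mathcal P$ outside the zero set of a nonzero real analytic function are regular.*
2. *For almost every $(\omega,K)$ with $0<\omega<1$ and $K>K_0$, the parameters are regular for the family constructed in [1], for all sufficiently large $N$.*

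*Proof.* **Step 1: diagonalization.** Write the base point as $\beta_j=e^{i\theta_j}$. Along the periodic orbit of its level set, define $\phi(t,\vartheta)$ by $e^{i\phi}=G_{\alpha(t),\psi(t)}(e^{i\vartheta})$. Let $M_\theta(\vartheta)$ be the time average of $h(\phi)/\partial_\vartheta\phi$, and put $M_j(\theta)=M_\theta(\theta_j)$. The Möbius invariance of $\Lambda$ gives

$$F_h(\Lambda(\theta))=\mathrm D\Lambda(\theta)\,M(\theta).$$

The map $M$ commutes with cyclic relabelling and is invariant under a common rotation of the $\theta_j$. So at $\theta_j^*=2\pi j/N$ all components of $M$ agree, and $\mathrm DM$ is circulant.

Since $\mathrm D\Lambda$ annihilates $(1,\dots,1)$ everywhere, $\mathrm DF_h\,\mathrm D\Lambda=\mathrm D\Lambda\,\mathrm DM$ at $\theta^*$. The kernel of $\mathrm D\Lambda(\theta^*)$ consists of the Fourier modes $0$ and $\pm1$. Hence the eigenvalues of $\mathrm DF_h(\lambda^*)$ are the eigenvalues $\mu_k(h)$ of $\mathrm DM$ on the modes $k=2,\dots,N-2$, with $\mu_{N-k}=\bar\mu_k$.

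Each $\mu_k(h)$ is linear and continuous in $h$. By theorem 5.1 it is analytic on the connected set $\mathcal P$. For statement 1 it therefore suffices to find, for each $2\le k\le N/2$, one $h$ and one point of $\mathcal P$ with $\operatorname{Re}\mu_k(h)\ne0$.

**Step 2: a regular limit.** Fix $\nu=\omega/K$, and let $d=1/K\to0$. After rescaling time, (3) holds with $\nu$ in place of $\omega$ and with $H=d-Z$. At $d=0$ and $\theta=\theta^*$, the circle $\alpha=0$ is an exponentially stable orbit. So $\mathcal C_\lambda$ is a graph $\alpha(\psi)$ depending analytically on $(d,\theta)$.

At $\theta^*$, the moment $m_l$ vanishes unless $N$ divides $l$. Therefore

$$\alpha(\psi)=\alpha_0+O(d^{N-1}),\qquad \alpha_0=\frac d{1-2i\nu}+O(d^3),$$

where $\alpha_0$ is the fixed point obtained by putting $Z=\alpha$. The speed $\dot\psi$ is likewise constant up to $O(d^{N-1})$. Consequently $\partial_\vartheta M_{\theta^*}=O(d^{N-1})$.

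The complexified variation $\delta\theta_j=e^{ik\theta_j^*}$ gives

$$\delta\bar m_l=-il\quad(l\equiv k\bmod N),\qquad \delta m_l=il\quad(l\equiv-k\bmod N),$$

and leaves the other moments unchanged. Up to $O(d^{N-1})$, only $l=k$ and $l=N-k$ matter, and we may linearize about $\alpha_0$.

Consider a variation of a single moment $m_l$ with $l\ge2$. Up to $O(d^{l+1})$, equations (3) and (4) give

$$\nu\,\partial_\psi\delta\alpha=\big(i\nu-\tfrac12\big)\delta\alpha-\tfrac12(-\bar\alpha_0)^{l-1}e^{il\psi}\delta m_l .$$

To the same accuracy, the periodic solution is

$$\delta\alpha=a_le^{il\psi}\delta m_l,\qquad a_l=-\frac{(-\bar\alpha_0)^{l-1}}{1+2i(l-1)\nu}.$$

Using $\delta H=2i(l-1)\nu\,\delta\alpha+O(d^{l+1})$ and $H=-2i\nu\alpha_0+O(d^3)$, we find

$$\delta\dot\psi=2\nu(l-2)\operatorname{Re}(\bar\alpha_0\,\delta\alpha)+O(d^{l+1})=O(d^{\max\{l,3\}}).$$

So, up to $O(d^{\max\{k,3\}})$, time averages may be replaced by averages over $\psi$.

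**Step 3: the eigenvalues.** Take $h=2\operatorname{Re}(ce^{in\phi})$ with $n\ge2$. With $\zeta=e^{i(\psi+\vartheta)}$,

$$g:=\frac{e^{in\phi}}{\partial_\vartheta\phi}=\frac{(\alpha+\zeta)^{n+1}}{\zeta\,(1+\bar\alpha\zeta)^{n-1}(1-|\alpha|^2)} .$$

This contains no powers of $\zeta$ below $\zeta^{-1}$. Only $\delta\bar\alpha$ therefore contributes to the variation of the average of $g$. That variation is $C_l\,\delta\bar m_l\,e^{il\vartheta}$, where $C_l$ is $\bar a_l$ times the coefficient of $\zeta^l$ in $\partial_{\bar\alpha}g$ at $\alpha_0$. In particular $C_l=O(d^{l-1})$. We conclude that

$$\operatorname{Re}\mu_k(h)=\operatorname{Im}\big(c\,[kC_k+(N-k)C_{N-k}]\big)+O(d^{\max\{k,3\}}). \tag{12}$$

For $k\ge3$, take $n=k-1$. Then $\partial_{\bar\alpha}g=-(k-2)\zeta^k+O(d)$, so $C_k$ has exact order $d^{k-1}$. The term $C_{N-k}$ equals $C_k$ if $N=2k$, and is $O(d^k)$ otherwise.

For $k=2$, take $n=2$. Then $\partial_{\bar\alpha}g=-\zeta^3-2\alpha_0\zeta^2+2\bar\alpha_0\zeta^4+O(d^2)$. Up to $O(d^3)$,

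$$C_2=-\frac{2\alpha_0^2}{1-2i\nu},\qquad C_3=\frac{\alpha_0^2}{1-4i\nu},\qquad C_l=0\quad(l\ge4).$$

The bracket in (12) is $4C_2$ for $N=4$, and $2C_2$ for $N\ge6$. For $N=5$ it is

$$2C_2+3C_3=\frac{(-1+10i\nu)\,\alpha_0^2}{(1-2i\nu)(1-4i\nu)} .$$

In every case the bracket dominates the error in (12). One of the choices $c=1$ and $c=i$ then gives $\operatorname{Re}\mu_k(h)\ne0$ for small $d$. This proves statement 1.

**Step 4: continuation.** Let $\mathcal U$ be a connected open set that meets $\mathcal P$ and has compact closure in $\{0<\omega<1,\ K>K_0\}$. By [1, section 6.1], system (3) with $Z$ replaced by $\alpha$ has an exponentially stable cycle $\alpha=\alpha_0(\omega,K)$ throughout $\overline{\mathcal U}$.

On $\mathcal L_{\lambda^*}$, equation (4) shows that $Z-\alpha\to0$ in $C^1$ on compact sets as $N\to\infty$. So there is one $N_0(\mathcal U)$ such that, for $N\ge N_0$, the orbit of [1] exists throughout $\mathcal U$ and is locally unique and exponentially stable. It is therefore analytic in $(\omega,K)$, and it coincides with the orbit of theorem 5.1 on $\mathcal U\cap\mathcal P$.

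The functions $\operatorname{Re}\mu_k(h)$ of step 3 thus continue analytically to $\mathcal U$ and vanish only on null sets. Taking the union over $N\ge N_0$ and over a countable exhaustion by such sets $\mathcal U$ proves statement 2. ∎

## 8. Conclusion and outlook

Periodic orbits of repulsively coupled active rotators are confined neither to large ensembles nor to the vicinity of the splay state. In the regime of [1], with $K>K_0$ and $N$ large, they exist on every level set, and the required $N$ is explicit and independent of $K$ and $\lambda$. For $K\ge16/\omega$ they form a globally attracting manifold for every $N\ge3$, so the averaged vector field of [1] is defined on all of $V$. A globally attracting orbit on each level set cannot be expected for all $K>K_0$, because distinct orbits can share their cross-ratios.

Two questions remain open. First, for $N\ge5$ and $\omega>1-\frac1{N-2}$ we have not shown that the discrete set $\mathcal E$ is empty. It would suffice to prove that the large cluster of a rotating $(N-1,1)$ state is never neutrally stable. Second, we do not know the exact range of uniqueness. The constant 16 has not been optimized, and for $K_N<K<16/\omega$ we make no claim about the stability of the orbits in theorem 4.1.
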